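\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LieXM}{\mathbf{LieXM}}
\newcommand{\LieAlgXM}{\mathbf{LieAlgXM}}
\newcommand{\TwoTermB}{\mathbf{2TermL_{\infty}^{\flat}}}
\newcommand{\Linf}{L_{\infty}}

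\begin{document}

\title[Integrating butterflies]
      {Integrating butterflies without connected covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Noohi's theorem that a weak morphism out of a
  2-connected Lie 2-group is the same as a weak morphism of Lie 2-algebras.
  The proof includes the statements for connected and 1-connected sources,
  and the adjunction between integration and differentiation. It obtains the
  integrated morphism as a quotient of one semidirect product, and makes no
  use of connected covers of Lie 2-groups.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

This note concerns the following problem. Let $\bbH$ and $\bbG$ be strict Lie
2-groups, that is, Lie crossed-modules. When does a weak morphism
$\Lie\bbH\to\Lie\bbG$ come from a weak morphism $\bbH\to\bbG$, and in how many
ways? Noohi gave the answer below in \cite[Theorems 1.1 and 9.2]{Noohi}. Our
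aim is to simplify its proof. The full statement, which also treats connected
and 1-connected $\bbH$, is Theorem \ref{T:bifunctor}.

\begin{thm}[Noohi]\label{T:integration}
  If $\bbH$ is 2-connected (Definition \ref{D:connected}) and $\bbG$ is
  arbitrary, then differentiation is an equivalence from the groupoid of weak
  morphisms $\bbH\to\bbG$ to the groupoid of weak morphisms
  $\Lie\bbH\to\Lie\bbG$.
\end{thm}

Write $\LieXM$ and $\LieAlgXM$ for the bicategories of crossed-modules, with
weak morphisms, in Lie groups and in Lie algebras. We also recover the
following consequence \cite[Theorem 1.2]{Noohi}; see Corollary
\ref{C:adjoint}.

\begin{thm}[Noohi]\label{T:main}
  Termwise simply-connected integration extends to a bifunctor
  $\Int\colon\LieAlgXM\to\LieXM$ which is left adjoint to $\Lie$.
\end{thm}

The proof in \cite{Noohi} encodes weak morphisms by {\em butterflies}, and so
does ours. That proof replaces $\bbH=[H_1\to H_0]$ by an equivalent
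crossed-module of simply-connected groups, and works with a target
$\bbG=[G_1\to G_0]$ in which $G_1$ is connected. These reductions rest on the
theory of connected covers built in Sections 7 and 8 of that paper. Sheng and
Zhu observe that a butterfly can be integrated term by term when all four
groups are simply-connected \cite[\S2.4]{SZ1}. In \cite{SZ2} they integrate
weak morphisms between such crossed-modules by a different method, using the
path spaces of \cite{Getzler} and \cite{Henriques}. The underlying problem of
integrating an extension of Lie algebras is classical; see \cite{Hochschild}
and \cite{Neeb}.

\medskip\noindent{\em Method.}
We keep $\bbH$ and $\bbG$ as they are given. Let $\fe$ be the Lie algebra at
the center of a butterfly $\Lie\bbH\to\Lie\bbG$, and let $U$ be its
simply-connected group. Form
  $$P=(H_1\times G_1)\rtimes U.$$
Adding up the three components gives a surjection $\Lie P\to\fe$, whose kernel
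defines a connected subgroup $N\subseteq P$. The integrated butterfly is
$P/N$. The hypothesis on $\bbH$ enters through a single homotopy exact
sequence, which shows that
  $$M=\ker(H_1\rtimes U\to H_0)$$
is connected if $\bbH$ is 1-connected, and simply-connected if $\bbH$ is
2-connected. The first fact gives uniqueness. The second gives existence,
because $N$ is a covering group of $M$. Apart from definitions, only classical
facts about Lie groups are used. Even the vanishing of $\pi_2$ of a Lie group
is needed only for Theorem \ref{T:main}.

The idea of integrating $\fe$ and then passing to a quotient is Noohi's, and
the action that defines $P$ is the integrated form of the one in
\cite[Remark 3.2]{Noohi}. Dividing a semidirect product by an antidiagonal is
the familiar way to build a group from a Harish-Chandra pair. What we add is
to put both $H_1$ and $G_1$ into $P$ from the start, and to read the
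connectivity of $\bbH$ off $M$. This is what removes the reductions.

\medskip\noindent{\em Organization of the paper.}
Section \ref{S:Butterfly} contains the definitions. Section \ref{S:P}
introduces $P$, $N$ and $M$, and Section \ref{S:Bifun} proves the theorems.
The Appendix checks the translation between butterflies and
$\Linf$-morphisms, so that Theorem \ref{T:integration} may be read in either
language.

\tableofcontents

\section{Crossed-modules and butterflies}\label{S:Butterfly}

This section fixes the terminology, which follows \cite{Maps},
\cite{ButterflyI} and \cite{Noohi}.

\subsection{Conventions on Lie groups}

We work over $\mathbb{R}$ or over $\mathbb{C}$. Lie groups and Lie algebras
are finite dimensional, and homomorphisms are smooth (respectively,
holomorphic). Lie groups may be disconnected, but `simply-connected' includes
`connected'. We use these standard facts \cite[Chapter III]{Bourbaki}.

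\begin{itemize}
  \item[(L1)] Every Lie algebra $V$ is the Lie algebra of a simply-connected
    group $\Int V$. The Lie group $\Aut V$ acts smoothly on $\Int V$.
  \item[(L2)] A homomorphism out of a connected group is determined by its
    derivative. If the group is simply-connected, every Lie algebra
    homomorphism occurs as a derivative.
  \item[(L3)] A subalgebra of $\Lie G$ is the Lie algebra of a unique
    connected immersed subgroup of $G$. If the subalgebra is an ideal, the
    identity component of $G$ normalizes this subgroup.
  \item[(L4)] A surjective homomorphism with surjective derivative is a
    locally trivial fibration. A homomorphism of connected groups with
    bijective derivative is a covering map.
\end{itemize}

\subsection{Crossed-modules}

A {\bf Lie crossed-module} $\bbG=[\partial\colon G_1\to G_0]$ is a
homomorphism of Lie groups with a smooth left action of $G_0$ on $G_1$ by
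automorphisms, such that
  $$\partial(x\cdot g)=x\,\partial(g)\,x^{-1}
    \quad\text{and}\quad \partial(g)\cdot g'=gg'g^{-1}.$$
The second equation is the Peiffer identity. A {\bf Lie algebra
crossed-module} $\bbV=[V_1\to V_0]$ is defined likewise, with an action by
derivations and the equations $\partial(x\cdot b)=[x,\partial b]$ and
$\partial b\cdot b'=[b,b']$.

\begin{defn}\label{D:connected}
  A Lie crossed-module $\bbH$ is {\bf $n$-connected} if
  $\partial_*\colon\pi_iH_1\to\pi_iH_0$ is bijective for $i<n$ and surjective
  for $i=n$. We say {\bf connected} for 0-connected.
\end{defn}

This is \cite[Definition 7.2]{Noohi}. It expresses that the quotient stack
$[H_0/H_1]$ is $n$-connected, and it does not force $H_0$ or $H_1$ to be
connected.

\subsection{Butterflies}

It is convenient to have a name for a butterfly without its exactness axiom.

\begin{defn}\label{D:butterfly}
  A {\bf pre-butterfly} $E\colon\bbH\to\bbG$ is a commutative diagram of Lie
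  groups
    $$\xymatrix@C=8pt@R=6pt@M=6pt{
        H_1 \ar[rd]^{\kappa} \ar[dd]_{\partial}
          & & G_1 \ar[ld]_{\iota} \ar[dd]^{\partial} \\
          & E \ar[ld]^{\sigma} \ar[rd]_{\rho} & \\
        H_0 & & G_0 }$$
  in which $\sigma\iota$ and $\rho\kappa$ are trivial and, for $e\in E$,
  $h\in H_1$ and $g\in G_1$,
  \begin{equation}\label{E:conj}
    e\,\kappa(h)\,e^{-1}=\kappa(\sigma(e)\cdot h),\qquad
    e\,\iota(g)\,e^{-1}=\iota(\rho(e)\cdot g).
  \end{equation}
  It is a {\bf butterfly} if $\sigma$ is a surjective submersion and $\iota$
  is an isomorphism onto $\ker\sigma$. A {\bf morphism} of pre-butterflies is
  a homomorphism $E\to E'$ compatible with $\kappa$, $\iota$, $\sigma$ and
  $\rho$.

  For Lie algebra crossed-modules the definitions are the same, with a Lie
  algebra $\fe$ at the center and with \eqref{E:conj} replaced by
  \begin{equation}\label{E:bracket}
    [\xi,\kappa a]=\kappa(\sigma\xi\cdot a),\qquad
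    [\xi,\iota b]=\iota(\rho\xi\cdot b).
  \end{equation}
\end{defn}

In both settings the images of $\kappa$ and $\iota$ commute, because
$\rho\kappa$ is trivial. A morphism between butterflies is invertible, by the
five lemma.

By a {\bf weak morphism} we mean a butterfly. Crossed-modules, butterflies and
their morphisms make up the bicategories $\LieXM$ and $\LieAlgXM$. The
composite of $F\colon\bbK\to\bbH$ and $E\colon\bbH\to\bbG$ has center
  \begin{equation}\label{E:composite}
    (F\times_{H_0}E)\big/\{(\iota h,\kappa h) : h\in H_1\},
  \end{equation}
and the associators come from rebracketing products. The identity of $\bbG$
has center $G_1\rtimes G_0$, with $\kappa(g)=(g^{-1},\partial g)$,
$\iota(g)=(g,1)$, $\sigma(g,x)=x$ and $\rho(g,x)=\partial(g)x$. The unit
isomorphisms are induced by $((h,x),e)\mapsto\kappa(h)^{-1}e$ and
$(e,(g,x))\mapsto\iota(g)e$. In $\LieAlgXM$ one uses the same formulas,
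written additively. It is the full sub bicategory on the strict objects of the
bicategory $\TwoTermB$ of \cite{Noohi}.

\section{The pre-butterfly attached to a Lie algebra butterfly}\label{S:P}

In this section $\bbH$ and $\bbG$ are arbitrary Lie crossed-modules, and
$\fe\colon\Lie\bbH\to\Lie\bbG$ is a fixed butterfly.

Let $U=\Int\fe$, and let $\tilde\sigma\colon U\to H_0$ and
$\tilde\rho\colon U\to G_0$ integrate $\sigma$ and $\rho$. Through these maps
$U$ acts on $H_1$ and on $G_1$. Put
  $$P:=(H_1\times G_1)\rtimes U,$$
and regard $H_1$, $G_1$ and $U$ as subgroups of $P$. Define
\begin{align*}
  s&\colon P\to H_0, & s(h,g,x)&=\partial(h)\,\tilde\sigma(x),\\
  r&\colon P\to G_0, & r(h,g,x)&=\partial(g)\,\tilde\rho(x),\\
  \mu&\colon\Lie P\to\fe, & \mu(a,b,\xi)&=\kappa a+\iota b+\xi.
\end{align*}

\begin{lem}\label{L:P}
  The inclusions of $H_1$ and $G_1$ and the maps $s$ and $r$ make $P$ a
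  pre-butterfly, and $\mu$ is a surjective morphism of pre-butterflies. Given
  a butterfly $E\colon\bbH\to\bbG$ and a morphism $f\colon\fe\to\Lie E$, there
  is a unique morphism $p_f\colon P\to E$ with derivative $f\mu$.
\end{lem}

\begin{proof}
  The maps $s$ and $r$ are homomorphisms because $\partial$ is equivariant.
  It suffices to check \eqref{E:conj} for $e$ in each of the three factors of
  $P$. For $e\in U$ it is the definition of $P$. For $e$ in $H_1$ or $G_1$ it
  is the Peiffer identity, together with the fact that these two factors
  commute. The map $\mu$ preserves brackets by \eqref{E:bracket} and
  $[\kappa a,\iota b]=0$. It is visibly surjective and compatible with the
  four structure maps. In particular,
    $$\Lie s=\sigma\mu,\qquad \Lie r=\rho\mu.$$

  Let $\tilde f\colon U\to E$ integrate $f$. By (L2), the only candidate for
  $p_f$ is
    $$p_f(h,g,x)=\kappa(h)\,\iota(g)\,\tilde f(x).$$
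  Also by (L2), $\sigma\tilde f=\tilde\sigma$ and $\rho\tilde f=\tilde\rho$.
  So $\sigma p_f=s$ and $\rho p_f=r$, and \eqref{E:conj} for $E$ shows that
  $p_f$ is a homomorphism. Its derivative is $f\mu$ because $f$ is compatible
  with $\kappa$ and $\iota$.
\end{proof}

Let $N$ be the connected immersed subgroup of $P$ with Lie algebra $\ker\mu$.

\begin{lem}\label{L:N}
  The subgroup $N$ lies in $\ker s\cap\ker r$, commutes with $H_1$ and $G_1$,
  and is normal in $P$.
\end{lem}

\begin{proof}
  The derivatives of $s$ and $r$ vanish on $\ker\mu$, so $s$ and $r$ are
  trivial on $N$. By \eqref{E:conj}, $N$ then commutes with $H_1$ and $G_1$.
  It is normalized by the connected group $U$, by (L3).
\end{proof}

Finally, put $K:=\ker s$ and $M:=K/G_1$. Thus $M$ is the kernel of the map
  $$\bar s\colon P/G_1=H_1\rtimes U\to H_0$$
induced by $s$.

\begin{lem}\label{L:M}
  If $\bbH$ is connected, $s$ is a surjective submersion. If $\bbH$ is
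  1-connected, $M$ is connected. If $\bbH$ is 2-connected, $M$ is
  simply-connected.
\end{lem}

\begin{proof}
  As $\Lie s=\sigma\mu$ is surjective, the image of $s$ is an open subgroup.
  It contains $\partial H_1$, which meets every component of $H_0$ when $\bbH$
  is connected. So $s$ is onto, and $\bar s$ is a fibration with fiber $M$.
  This gives exact sequences
    $$\pi_{i+1}(H_1\rtimes U)\xrightarrow{\bar s_*}\pi_{i+1}H_0
      \to\pi_iM\to\pi_i(H_1\rtimes U)\xrightarrow{\bar s_*}\pi_iH_0.$$
  Let $\bbH$ be $n$-connected, with $0\leq i<n\leq2$, and note that $\bar s$
  restricts to $\partial$ on $H_1$. The first arrow is surjective because
  $\partial_*$ is. The last is injective because $\partial_*$ is, and because
  $\pi_iH_1\to\pi_i(H_1\rtimes U)$ is bijective, $U$ being simply-connected.
  Hence $\pi_iM$ is trivial.
\end{proof}

\section{Integrating butterflies}\label{S:Bifun}

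We can now prove the precise form of Theorem \ref{T:integration}, which is
\cite[Theorem 9.2]{Noohi}, and deduce Theorem \ref{T:main}.

First recall how a Lie algebra crossed-module $\bbV=[V_1\to V_0]$ integrates.
By (L1) and (L2) we get $\partial\colon\Int V_1\to\Int V_0$ and
$\Int V_0\to\Aut V_1$, hence an action of $\Int V_0$ on $\Int V_1$. The map
$V_1\to V_0$ is $V_0$-equivariant, hence $\Int V_0$-equivariant, and so is its
integral by (L2). The Peiffer identity holds because the homomorphisms
$\Int V_1\to\Aut V_1$ given by $g\mapsto\partial(g)\cdot(-)$ and by $\Ad$ have
the same derivative. So $\Int\bbV:=[\Int V_1\to\Int V_0]$ is a Lie
crossed-module with $\Lie\Int\bbV=\bbV$.

\begin{thm}\label{T:bifunctor}
  Differentiation is an essentially surjective bifunctor
  $\Lie\colon\LieXM\to\LieAlgXM$. For any Lie crossed-modules $\bbH$ and
  $\bbG$, the functor
    $$\Lie\colon\LieXM(\bbH,\bbG)\to\LieAlgXM(\Lie\bbH,\Lie\bbG)$$
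  has the following properties.
  \begin{itemize}
    \item[$i$)] It is faithful when $\bbH$ is connected.
    \item[$ii$)] It is fully faithful when $\bbH$ is 1-connected.
    \item[$iii$)] It is an equivalence when $\bbH$ is 2-connected.
  \end{itemize}
\end{thm}

\begin{proof}
  Differentiating the axioms shows that $\Lie$ preserves butterflies and their
  morphisms. It commutes with fiber products and with quotients by closed
  normal Lie subgroups. So the identity of $\Lie F\oplus\Lie E$ induces a
  natural isomorphism from the Lie algebra of \eqref{E:composite} to the
  composite of $\Lie F$ and $\Lie E$. Under these isomorphisms the formulas
  for identities, associators and unit isomorphisms differentiate to their
  additive versions. Thus $\Lie$ is a bifunctor. It is essentially surjective
  since $\Lie\Int\bbV=\bbV$.

  \medskip\noindent{\em Proof of} ($i$).
  Let $E,E'\colon\bbH\to\bbG$ be butterflies. Apply Section \ref{S:P} to
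  $\fe=\Lie E$, and put $p:=p_{\id}\colon P\to E$. The image of $p$ contains
  $\iota(G_1)=\ker\sigma$, and $\sigma p=s$ is onto by Lemma \ref{L:M}. So $p$
  is onto. If $\Phi\colon E\to E'$ is a morphism with derivative $f$, then
  $\Phi p=p_f$ by Lemma \ref{L:P}. Hence $f$ determines $\Phi$.

  \medskip\noindent{\em Proof of} ($ii$).
  Keep this notation, and let $f\colon\Lie E\to\Lie E'$ be any morphism. Since
  $K=p^{-1}(\ker\sigma)$, the homomorphism $\iota^{-1}p\colon K\to G_1$ is a
  retraction onto the normal subgroup $G_1$, with kernel $\ker p$. Therefore
  $K=G_1\times\ker p$, and $\ker p\cong M$ is connected by Lemma \ref{L:M}.
  Its Lie algebra is $\ker\mu$, on which $\Lie p_f=f\mu$ vanishes. So $p_f$ is
  trivial on $\ker p$. As $p$ is a surjective submersion, $p_f=\Phi p$ for a
  homomorphism $\Phi\colon E\to E'$. This is a morphism of butterflies because
  $p$ and $p_f$ are morphisms and $p$ is onto. Its derivative is $f$ because
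  $\mu$ is onto.

  \medskip\noindent{\em Proof of} ($iii$).
  It remains to integrate a given butterfly $\fe\colon\Lie\bbH\to\Lie\bbG$.
  By exactness of $\fe$, the map $\mu$ carries $\Lie G_1$ isomorphically onto
  $\ker\sigma$. Hence
    $$\Lie K=\mu^{-1}(\ker\sigma)=\Lie G_1\oplus\Lie N.$$
  So the projection $N\to K/G_1=M$ has bijective derivative. By Lemma
  \ref{L:M}, $M$ is simply-connected, so this projection is an isomorphism
  by (L4). It follows that
    $$K=G_1\times N$$
  as Lie groups. In particular $N$ is a closed Lie subgroup of $P$. By Lemma
  \ref{L:N}, $E:=P/N$ is a Lie group and inherits a pre-butterfly structure
  from $P$. The map $E\to H_0$ is a surjective submersion by Lemma \ref{L:M},
  and its kernel is $K/N=G_1$. So $E$ is a butterfly, and $\mu$ induces an
  isomorphism of butterflies $\Lie E\cong\fe$.
\end{proof}

\begin{cor}\label{C:adjoint}
  The assignment $\bbV\mapsto\Int\bbV$ extends to a bifunctor left adjoint to
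  $\Lie\colon\LieXM\to\LieAlgXM$.
\end{cor}

\begin{proof}
  By Cartan's theorem, $\pi_2$ of a finite dimensional Lie group is trivial
  (see, for instance, \cite{Browder}). Hence $\Int\bbV$ is 2-connected. By
  Theorem \ref{T:bifunctor}, the restriction of $\Lie$ to 2-connected
  crossed-modules is then essentially surjective and an equivalence on
  hom-groupoids. So it is a biequivalence, and it has an inverse $\Int$ with
  the prescribed values on objects. For every $\bbG$, part ($iii$) gives
  equivalences
  \begin{align*}
    \LieXM(\Int\bbV,\bbG)&\simeq\LieAlgXM(\Lie\Int\bbV,\Lie\bbG)\\
                         &\simeq\LieAlgXM(\bbV,\Lie\bbG).
  \end{align*}
  They are pseudonatural in $\bbV$ and $\bbG$, since the first comes from the
  bifunctor $\Lie$ and the second from the equivalence
  $\id\simeq\Lie\circ\Int$.
\end{proof}

\begin{rem}
  The functorial 2-connected cover of \cite{Noohi} is now a consequence of the
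  integration theorem. For 2-connected $\bbH$, both
  $\LieXM(\bbH,\Int\Lie\bbG)$ and $\LieXM(\bbH,\bbG)$ are pseudonaturally
  equivalent to $\LieAlgXM(\Lie\bbH,\Lie\bbG)$. So $\Int\circ\Lie$ is right
  adjoint to the inclusion of the 2-connected crossed-modules. We do not
  discuss the 0- and 1-connected covers of that paper.
\end{rem}

\section{Appendix: butterflies and $\Linf$-morphisms}\label{S:Appendix}

The comparison below is due to Noohi \cite[Propositions 3.4 and 3.5]{Noohi}.
It is not used in Sections \ref{S:P} and \ref{S:Bifun}.

Let $\bbW$ and $\bbV$ be Lie algebra crossed-modules. An {\bf
$\Linf$-morphism} $f\colon\bbW\to\bbV$ (see \cite{BaezCrans}; we use the signs
of \cite{Noohi}) is given by linear maps $f_i\colon W_i\to V_i$ and
$\varepsilon\colon\bigwedge^2W_0\to V_1$ such that, for $x,y,z\in W_0$ and
$a\in W_1$,
\begin{itemize}
  \item[(a)] $f_0\partial=\partial f_1$;
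  \item[(b)] $[f_0x,f_0y]-f_0[x,y]=\partial\varepsilon(x,y)$;
  \item[(c)] $f_0x\cdot f_1a-f_1(x\cdot a)=\varepsilon(x,\partial a)$;
  \item[(d)] the cyclic sum of
    $\varepsilon(x,[y,z])+f_0x\cdot\varepsilon(y,z)$ is zero.
\end{itemize}
A {\bf transformation} from $f$ to $f'$ is a linear map
$\theta\colon W_0\to V_1$ with $f_0'-f_0=\partial\theta$,
$f_1'-f_1=\theta\partial$ and
  $$\varepsilon'(x,y)+\theta[x,y]=\varepsilon(x,y)+[\theta x,\theta y]
      +f_0x\cdot\theta y-f_0y\cdot\theta x.$$
Transformations compose by addition.

\begin{prop}
  The groupoid of $\Linf$-morphisms $\bbW\to\bbV$ is equivalent to
  $\LieAlgXM(\bbW,\bbV)$.
\end{prop}

\begin{proof}
  For any triple $f=(f_0,f_1,\varepsilon)$ of linear maps, let
  $\fe_f=V_1\oplus W_0$, with $\iota$ the inclusion, $\sigma$ the projection,
  and
  \begin{gather*}
    \kappa a=(-f_1a,\partial a),\qquad \rho(b,x)=\partial b+f_0x,\\
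    [(b,x),(c,y)]=
      \big([b,c]+f_0x\cdot c-f_0y\cdot b+\varepsilon(x,y),\,[x,y]\big).
  \end{gather*}
  These are the most general linear maps $\kappa,\rho$ and antisymmetric
  bracket for which the diagram commutes, $\sigma$ preserves brackets, and
  $[\xi,\iota b]=\iota(\rho\xi\cdot b)$. So every butterfly takes this form
  once a linear section of $\sigma$ is chosen.

  Four axioms remain: $\rho\kappa=0$; $\rho$ preserves brackets;
  $[\xi,\kappa a]=\kappa(\sigma\xi\cdot a)$; and the Jacobi identity. (That
  $\kappa$ and $\iota$ preserve brackets follows from \eqref{E:bracket}.) The
  first is (a). When the arguments from $\fe_f$ lie in $W_0$, the other three
  are (b), (c) and (d). When one of them lies in $V_1$, the identity
  $[\xi,\iota b]=\iota(\rho\xi\cdot b)$ shows that the second axiom is
  automatic, the third follows from the first, and the fourth follows from the
  second. So $\fe_f$ is a butterfly exactly when $f$ is an $\Linf$-morphism.

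  A linear map $\fe_f\to\fe_{f'}$ compatible with $\iota$ and $\sigma$ is
  $(b,x)\mapsto(b-\theta x,x)$ for a unique $\theta$, and composition adds the
  maps $\theta$. Asking that its inverse $(b,x)\mapsto(b+\theta x,x)$ respect
  $\rho$, $\kappa$ and the brackets of elements of $W_0$ gives the three
  equations of a transformation, in that order. Brackets with an argument in
  $V_1$ are then respected, by \eqref{E:bracket}.
\end{proof}

\end{document}
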